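# Irreducible and reducible nested Hilbert schemes of points on a surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a smooth complex surface. We prove that $S^{[n,n+1,\dots,n+s]}$ is irreducible for all $n$ if and only if $s\le16$, and that $S^{[n,\dots,n+s,m,\dots,m+s]}$ is irreducible for all $n,m$ if and only if $s\le 6$. We also settle the question of whether three-step nested Hilbert schemes are always irreducible: $S^{[500,650,780]}$ is reducible, although $S^{[n_1,n_2,n_3]}$ is irreducible whenever one of $n_1,\ n_2-n_1,\ n_3-n_2$ is at most $29$.

## 1. Introduction

Let $S$ be a smooth irreducible quasi-projective surface over $\mathbb C$. For $0<n_1<\dots<n_k$, the scheme $S^{[n_1,\dots,n_k]}$ parametrizes chains $\xi_1\subset\dots\subset\xi_k$ of finite subschemes of lengths $n_i$.

### Previous results

The schemes $S^{[n]}$ and $S^{[n,n+1]}$ are smooth and irreducible [Fo, Ch], and $S^{[n,n+1,n+2]}$ is irreducible [Ad, RT]. Ramkumar and Sammartano [RS] proved that $S^{[2,m]}$ is irreducible with rational singularities. The strongest irreducibility theorem I know is that of Gangopadhyay, Rasul and Sebastian [GRS], which covers
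$$S^{[n,m]},\ S^{[n,m,m+1]},\ S^{[n,n+1,m]},\ S^{[n,n+1,m,m+1]},\ S^{[n,n+2,m]},\ S^{[n,n+2,m,m+1]}.$$

Reducible examples were found for $k\ge23$ in [RT] and for $k\ge5$ in [RS]. Giovenzana, Giovenzana, Graffeo and Lella [GGGL] found one with $k=4$. The case $k=3$ is raised in [GRS] and recorded as open in [GGGL] and [GL].

### New results

**Theorem A.** *The scheme $S^{[n_1,\dots,n_k]}$ is irreducible of dimension $2n_k$ in each of the following cases.*

1. *$n_k-n_1\le16$.*
2. *All the $n_i$ lie in a union $[n,n+s]\cup[m,m+t]$, where $n,m$ are arbitrary and $(s,t)$ is $(3,9)$, $(5,8)$ or $(6,7)$.*
3. *$k=3$ and $\min(n_1,\ n_2-n_1,\ n_3-n_2)\le29$.*

Part 2 contains all six families of [GRS], which fit in intervals with $(s,t)=(2,1)$.

**Theorem B.** *The following schemes are reducible.*

1. *$S^{[n,n+1,\dots,n+17]}$ for $n\ge7$.*
2. *$S^{[n,\dots,n+7,m,\dots,m+7]}$ for $n\ge12$ and $m\ge n+11$.*
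3. *$S^{[n_1,n_2,n_3]}$ whenever $n_1\ge500$, $n_2-n_1\ge150$ and $n_3-n_2\ge130$.*

These theorems give the two sharp thresholds in the abstract. They also show that all $k$-step nested Hilbert schemes are irreducible if and only if $k\le2$. The constants in A(3) and B(3) are not claimed to be optimal, and I do not classify the remaining triples.

The irreducibility proofs rest on a comparison with commuting matrices. Put $\mathbf d=(n_2-n_1,\dots,n_k-n_{k-1})$. Let $C(\mathbf d)$ be the scheme of commuting pairs of block triangular matrices with block sizes $\mathbf d$.

**Theorem C.** *Every component of $S^{[n_1,\dots,n_k]}$ has dimension at least $2n_k$. Every singularity of this scheme is smoothly equivalent to one of $C(\mathbf d)$. If $n_1\ge\binom{n_k-n_1}{2}$, then every singularity of $C(\mathbf d)$ occurs, and $S^{[n_1,\dots,n_k]}$ is irreducible if and only if $C(\mathbf d)$ is.*

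Here "smoothly equivalent" means that the complete local rings become isomorphic after adjoining formal variables.

A recent preprint of Sempliner and Yang [SY] proves that the ordinary commuting scheme is normal and Cohen–Macaulay. It is used only in the following consequence.

**Corollary D** (using [SY]). *Every irreducible $S^{[n_1,\dots,n_k]}$ is reduced and Cohen–Macaulay. Moreover, $S^{[n,m]}$ is normal for all $n<m$.*

Finally, we determine the dimension asymptotically.

**Theorem E.** *For $k\ge2$,*
$$\dim S^{[n_1,\dots,n_k]}\le n_1+\dots+n_{k-2}+2n_k=\lim_{\lambda\to\infty}\frac1\lambda\dim S^{[\lambda n_1,\dots,\lambda n_k]}.$$

Parts A(1) and A(2) use a theorem of Goddard and Goodwin [GG], which draws on computations of Pak and Soffer [PS]. All other calculations are done by hand below.

### Notation

Let $n\ge0$, let $\mathbf d=(d_1,\dots,d_r)$ have nonnegative entries, and put $d=|\mathbf d|=\sum d_i$. Write
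$$H(n;\mathbf d)=S^{[n,\ n+d_1,\ \dots,\ n+d]}.$$
Its points are chains of ideals $I_0\supset\dots\supset I_r$, said to have *type* $(n;\mathbf d)$. Types are compared entrywise. Inserting or deleting zero entries changes nothing. We write $1^d$ for $(1,\dots,1)$.

Let $h(n;\mathbf d)$ be the dimension of the locus of chains supported at one fixed point. It does not depend on $S$ or on the point. By Briançon [Br], $h(n)=n-1$ for $n\ge1$.

Fix a flag $V=V_0\supset\dots\supset V_r=0$ with $\dim V_{i-1}/V_i=d_i$. Let $P=P(\mathbf d)\subset GL(V)$ be its stabilizer, with Lie algebra $\mathfrak p$. Then $C(\mathbf d)\subset\mathfrak p^2$ is defined by $[X,Y]=0$. Let $N(\mathbf d)\subset C(\mathbf d)$ be the locus of nilpotent pairs, and put
$$\nu(\mathbf d)=\dim N(\mathbf d)-\dim P(\mathbf d).$$

Transposition shows that $\nu$ is unchanged when $\mathbf d$ is reversed. If $\mathbf e$ refines $\mathbf d$, simultaneous triangularization shows that $P(\mathbf d)\times^{P(\mathbf e)}N(\mathbf e)\to N(\mathbf d)$ is surjective. Hence
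$$\nu(\mathbf d)\le\nu(\mathbf e)\quad\text{if $\mathbf e$ refines $\mathbf d$.}\tag{1}$$

We write $R=\mathbb C[x,y]$ and $\mathfrak m=(x,y)$.

## 2. A smooth morphism to the commuting scheme

Bulois and Evain [BE] related nested Hilbert schemes to parabolic commuting varieties through the cyclic module $R/I_r$. We use $I_0/I_r$ instead. This removes the first block and the cyclicity condition.

Take $S=\mathbb A^2$. Let $\widetilde H\to H(n;\mathbf d)$ be the $P$-torsor of linear isomorphisms $I_0/I_r\cong V$ carrying $I_i/I_r$ to $V_i$. Multiplication by $x$ and $y$ defines a morphism $\Phi:\widetilde H\to C(\mathbf d)$.

**Proposition 2.1.** *The morphism $\Phi$ is smooth of relative dimension $2n+d$. It is surjective if $n\ge\binom d2$.*

*Proof.* A point of $C=C(\mathbf d)$ makes $V$ an $R$-module. The scheme $\widetilde H$ represents triples consisting of an ideal $I\in S^{[n]}$, a point of $C$, and an $R$-linear surjection $\pi:I\to V$. The chain is recovered as $I_i=\pi^{-1}(V_i)$.

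Let $U\subset S^{[n]}$ be affine and open. The universal ideal on $U\times\mathbb A^2$ is flat over $U$, and its fibres have projective dimension at most one. It therefore has a resolution
$$0\to F_1\to F_0\to\mathcal I\to0$$
by vector bundles of ranks $\rho$ and $\rho+1$, which stays exact after base change.

On $U\times C$ we obtain vector bundles $E_i=\operatorname{Hom}_R(F_i,V)$, with $\operatorname{rk}E_0=(\rho+1)d$ and $\operatorname{rk}E_1=\rho d$. The map $E_0\to E_1$ defines a section $\sigma$ of the pullback of $E_1$ to the total space of $E_0$. The scheme $\widetilde H|_U$ is open in the zero scheme of $\sigma$.

The total space of $E_0$ is smooth over $C$, of relative dimension $2n+(\rho+1)d$. By the relative Jacobian criterion, it suffices to show that the derivative of $\sigma$ along the fibres over $C$ is surjective at each closed point of $\widetilde H|_U$.

Varying only the element of $E_0$ gives the map $\operatorname{Hom}(F_0,V)\to\operatorname{Hom}(F_1,V)$, whose cokernel is $\operatorname{Ext}^1(I,V)$. The induced map from $T_IU$ to this cokernel is, up to sign,
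$$\operatorname{Hom}(I,R/I)\xrightarrow{\ \partial\ }\operatorname{Ext}^1(I,I)\xrightarrow{\ \pi_*\ }\operatorname{Ext}^1(I,V).$$
To see this, write a first-order deformation of $F_1\xrightarrow{\alpha}F_0\xrightarrow{\beta}R$ as $(\alpha+\varepsilon\alpha',\beta+\varepsilon\beta')$. The tangent vector is induced by $\beta'$, and its image under $\partial$ is represented by $\beta'\alpha=-\beta\alpha'$. The derivative of $\sigma$ is represented by $\pi\beta\alpha'$.

Since $I$ has projective dimension at most one, $\operatorname{Ext}^1(I,M)=\operatorname{Ext}^1(I,R)\otimes M$ for every module $M$. Thus $\pi_*$ is surjective. Also, $I$ annihilates $\operatorname{Ext}^1(I,R)=\operatorname{Ext}^2(R/I,R)$, so the map $\operatorname{Ext}^1(I,I)\to\operatorname{Ext}^1(I,R)$ is zero. Thus $\partial$ is surjective, and $\Phi$ is smooth of the stated relative dimension.

The image of $\Phi$ is open and invariant under scaling $(X,Y)$. Suppose $d\ge1$ and $n\ge\binom d2$. Take an ideal $I$ of colength $n$ that equals $\mathfrak m^{d-1}$ near the origin. Then $I/\mathfrak mI$ has dimension $d$, so the image contains $(0,0)$. It is therefore the whole cone $C$. The case $d=0$ is trivial. ∎

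Deformations of a chain of finite subschemes depend only on the completion of $S$ along its support. So the complete local rings of $H(n;\mathbf d)$ are the same for every $S$ as for $\mathbb A^2$. This proves the statements about singularities in Theorem C.

**Corollary 2.2.** *For every $S$, each component of $H(n;\mathbf d)$ has dimension at least $2(n+d)$. Moreover,*
$$\nu(\mathbf d)=\max_{l\ge0}\big(h(l;\mathbf d)-2l-d\big).\tag{2}$$

*Proof.* We may take $S=\mathbb A^2$. Let $\mathfrak u$ be the nilradical of the matrix algebra $\mathfrak p$. As observed in [GG],
$$C(\mathbf d)\ \text{ is cut out in }\ \prod_i C(d_i)\times\mathfrak u^2\ \text{ by }\dim\mathfrak u\text{ equations.}\tag{3}$$
Each $C(d_i)$ is irreducible of dimension $d_i^2+d_i$ [Ge]. Thus every component of $C(\mathbf d)$ has dimension at least $\dim P+d$. Proposition 2.1 gives the first claim.

The locus in $H(n;\mathbf d)$ where $I_0/I_r$ is supported at the origin has dimension
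$$\max_{l\le n}\big(h(l;\mathbf d)+2(n-l)\big).$$
Its preimage in $\widetilde H$ is $\Phi^{-1}(N(\mathbf d))$. So its dimension is at most $\nu(\mathbf d)+2n+d$, with equality for large $n$. This proves (2). ∎

We use two definitions.

- A type $(l;\mathbf e)$ is **large** if $l+|\mathbf e|\ge2$ and $h(l;\mathbf e)\ge2(l+|\mathbf e|)-2$.
- A vector $\mathbf e$ is **bad** if $|\mathbf e|\ge2$ and $\nu(\mathbf e)\ge|\mathbf e|-2$.

The following criterion is analogous to [GG, Theorem 1.1].

**Proposition 2.3.** *The scheme $H(n;\mathbf d)$ is reducible if and only if some type $(l;\mathbf e)\le(n;\mathbf d)$ is large. If $(l;\mathbf e)$ is large, then $\mathbf e$ is bad.*

*Proof.* Stratify $H(n;\mathbf d)$ by the types $\tau_1,\dots,\tau_j$ of a chain at the points of its support. These types add up to $(n;\mathbf d)$, and the stratum has dimension
$$\sum_i\big(h(\tau_i)+2\big).\tag{4}$$
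The stratum of reduced subschemes is open, smooth and irreducible of dimension $2(n+d)$.

If no type $\le(n;\mathbf d)$ is large, every other stratum has smaller dimension. By Corollary 2.2, the open stratum is dense. Conversely, adding reduced points to a large type gives a stratum of dimension at least $2(n+d)$ that is disjoint from the open stratum. The scheme is then reducible.

If $(l;\mathbf e)$ is large, (2) gives $\nu(\mathbf e)\ge|\mathbf e|-2$. Also $|\mathbf e|\ge2$, because $S^{[l]}$ and $S^{[l,l+1]}$ are irreducible. ∎

*End of the proof of Theorem C.* By Proposition 2.3, irreducibility does not depend on $S$, so take $S=\mathbb A^2$. If $H(n;\mathbf d)$ is irreducible and $\Phi$ is surjective, then $C(\mathbf d)$ is irreducible.

Conversely, if $C(\mathbf d)$ is irreducible, the pairs with $d$ distinct joint eigenvalues are dense. Since $\Phi$ is open, the chains whose local types $(l;\mathbf e)$ all have $|\mathbf e|\le1$ are dense in $H(n;\mathbf d)$. These types are not large. By (4) and Corollary 2.2, the reduced chains are dense. ∎

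*Proof of Corollary D.* By [SY], the commuting scheme of $\mathfrak{gl}_d$ is normal and Cohen–Macaulay. (The statement over $\overline{\mathbb F}_\ell$ for almost all $\ell$ implies it over $\mathbb C$, since these properties of geometric fibres are constructible.) Theorem C then shows that $S^{[n,m]}$ is normal.

If $H(n;\mathbf d)$ is irreducible, the open image of $\Phi$ has dimension $\dim P+d$. At its points, the equations (3) have the expected codimension in a Cohen–Macaulay scheme. Hence the image, and so $H(n;\mathbf d)$, is Cohen–Macaulay. Being generically smooth, $H(n;\mathbf d)$ is reduced. ∎

## 3. Upper bounds for punctual loci

The aim of this section is the following estimate. Put
$$f(s,t)=\lfloor s^2/4\rfloor+\lfloor t^2/4\rfloor-\max(s,t).$$

**Theorem 3.1.**

1. *For all $l$ and $\mathbf d$, we have $h(l;\mathbf d)\le l+\lfloor d^2/4\rfloor$.*
2. *For all $\mathbf d',\mathbf d''$ and $b\ge0$, we have $\nu(\mathbf d',b,\mathbf d'')\le f(|\mathbf d'|,|\mathbf d''|)$.*
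3. *For all $a,b\ge0$, there are integers $a=t_0\ge t_1\ge\dots\ge0$ with $\sum_{i\ge1}t_i\le b$ and $\nu(a,b)\le\nu(t_0-t_1,t_1-t_2,\dots)$.*

We count points over finite fields. In this section, a *module* is a finite-length module over $\mathbb F_q[[x,y]]$, and $\operatorname{len}$ denotes length. Sums weighted by automorphism groups run over isomorphism classes. Put
$$w(\mathbf d)=\frac{|N(\mathbf d)(\mathbb F_q)|}{|P(\mathbf d)(\mathbb F_q)|}=\sum_{B_\bullet}\frac1{|\operatorname{Aut}B_\bullet|},$$
where $B_\bullet=(B=B_0\supset\dots\supset B_r=0)$ runs over flags of modules with $\operatorname{len}(B_{i-1}/B_i)=d_i$.

The schemes $N(\mathbf d)$ are defined over $\mathbb Z$. By constructibility of fibre dimension and the Lang–Weil estimates,
$$\nu(\mathbf d)=\limsup_q\ \log_q w(\mathbf d),\tag{5}$$
where $q$ runs over the powers of any sufficiently large prime. Each application of (5) below involves only finitely many vectors $\mathbf d$.

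For a single block, $w(c)$ is at most the number of partitions of $c$. Indeed, for each nilpotent $X$, the map $Y\mapsto1+Y$ embeds the nilpotent matrices commuting with $X$ into its stabilizer. So each nilpotent orbit contributes at most $1$. We have $w(0)=1$, and we set $w(c)=0$ for $c<0$.

The next lemma is a form of Evseev's recursion for conjugacy classes in parabolic subgroups [Ev]. We include a short proof.

**Lemma 3.2.** *With $B_\bullet$ as above,*
$$w(\mathbf d,b)=\sum_{B_\bullet}\frac1{|\operatorname{Aut}B_\bullet|}\ \sum_{j\ge0}\ \sum_{B\supseteq M_1\supseteq\dots\supseteq M_j\ne0}w\Big(b-\sum_i\operatorname{len}M_i\Big),$$
*where the $M_i$ are submodules and the inner sum for $j=0$ is $w(b)$.*

*Proof.* Define
$$F_b(B)=\sum_{\operatorname{len}A=b}\frac{|\operatorname{Hom}(A,B)|}{|\operatorname{Aut}A|},\qquad G_b(B)=\sum_{\operatorname{len}Q=b+\operatorname{len}B}\frac{|\operatorname{Surj}(Q,B)|}{|\operatorname{Aut}Q|}.$$
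Then $w(\mathbf d,b)=\sum_{B_\bullet}G_b(B)/|\operatorname{Aut}B_\bullet|$.

Sort the surjections by their kernels. An extension of $B$ by $A$ has automorphism group $\operatorname{Hom}(B,A)$, so
$$G_b(B)=\sum_{\operatorname{len}A=b}\frac{|\operatorname{Ext}^1(B,A)|}{|\operatorname{Hom}(B,A)|\,|\operatorname{Aut}A|}.$$
The groups $\operatorname{Ext}^i(B,A)$ are computed by a Koszul complex $L\to L^2\to L$, where $L=\operatorname{Hom}_{\mathbb F_q}(B,A)$. Its Euler characteristic is zero, and the trace pairing identifies $\operatorname{Ext}^2(B,A)^*$ with $\operatorname{Hom}(A,B)$. Hence $G_b(B)=F_b(B)$.

Sorting homomorphisms by their images now gives
$$F_b(B)=w(b)+\sum_{0\ne M\subseteq B}G_{b-\operatorname{len}M}(M)=w(b)+\sum_{0\ne M\subseteq B}F_{b-\operatorname{len}M}(M).$$
Iterating proves the lemma. ∎

We also need a bound on the number $\operatorname{cl}(G)$ of conjugacy classes of certain groups. Consider a poset with $s$ elements. Call a set $\Gamma$ of pairs $i<j$ *closed* if $(i,j)\in\Gamma$ and $i\le i'<j'\le j$ imply $(i',j')\in\Gamma$.

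Let $J_\Gamma$ be the $\mathbb F_q$-algebra spanned by the matrix units $E_{ij}$ with $i<j$, modulo the ideal spanned by those with $(i,j)\notin\Gamma$. Put $G_\Gamma=1+J_\Gamma$.

**Lemma 3.3.** $\operatorname{cl}(G_\Gamma)\le2^{|\Gamma|}q^{\lfloor s^2/4\rfloor}$.

*Proof.* We use induction on $|\Gamma|$, deleting two vertices as in the usual proof of Mantel's theorem. The empty case is clear.

Choose $(u,v)\in\Gamma$ whose interval $[u,v]$ is maximal under inclusion. Then $Z=1+\mathbb F_qE_{uv}$ is central in $G=G_\Gamma$, and $G/Z=G_{\Gamma\setminus\{(u,v)\}}$.

Fix a nontrivial character $\chi$ of $Z$. For $Z\subset K\subset G$, let $\operatorname{cl}(K|\chi)$ be the number of irreducible characters of $K$ lying over $\chi$. For subgroups $Z\subset M\trianglelefteq K\subset G$, we have
$$\operatorname{cl}(G|\chi)\le[G:K]\operatorname{cl}(K|\chi)\le[G:K]\operatorname{cl}(M|\chi)\operatorname{cl}(K/M).\tag{6}$$
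The first inequality holds because a character induced from an irreducible character of $K$ has at most $[G:K]$ constituents. For the second, let $T\subset K$ be the inertia group of an irreducible character of $M$. By Clifford theory, at most $\operatorname{cl}(T/M)$ irreducible characters of $K$ lie over it [Ga]. Counting commuting pairs gives $\operatorname{cl}(T/M)\le[K:T]\operatorname{cl}(K/M)$. Now sum over the $K$-orbits of characters of $M$ lying over $\chi$.

Apply (6) to
$$K=1+\langle E_{ij}:i\ne v,\ j\ne u\rangle,\qquad M=1+\langle E_{ij}:i=u\text{ or }j=v\rangle.$$
The first span is a subalgebra of $J_\Gamma$, and the second is an ideal in it. We have $K/M=G_{\Gamma'}$, where $\Gamma'$ consists of the pairs of $\Gamma$ involving neither $u$ nor $v$. Also $[G:K]=q^\beta$, where $\beta$ counts the pairs of $\Gamma$ of the form $(i,u)$ or $(v,j)$.

The only nonzero products of basis elements of $M-1$ are $E_{uj}E_{jv}=E_{uv}$ for $u<j<v$. Thus $M$ is the product of a Heisenberg group with centre $Z$ and an abelian group $\mathbb F_q^\alpha$. Here $\alpha$ counts the pairs $(u,j)$ and $(j,v)$ of $\Gamma$ with $j\notin[u,v]$. The Heisenberg group has exactly one irreducible character over $\chi$, so $\operatorname{cl}(M|\chi)=q^\alpha$.

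The sum $\alpha+\beta$ counts the pairs of $\Gamma$ joining $u$ or $v$ to an element $j\notin[u,v]$. No such $j$ is joined to both. If it were, then $j<u$ or $j>v$, and $(j,v)$ or $(u,j)$ would contradict maximality. Hence $\alpha+\beta\le s-2$.

Summing over all characters of $Z$ gives
$$\operatorname{cl}(G_\Gamma)\le\operatorname{cl}(G_{\Gamma\setminus\{(u,v)\}})+q^{s-1}\operatorname{cl}(G_{\Gamma'}).$$
The set $\Gamma'$ is closed in a poset with $s-2$ elements. Since $\lfloor(s-2)^2/4\rfloor+s-1=\lfloor s^2/4\rfloor$, the induction is complete. ∎

*Proof of Theorem 3.1.* In Lemma 3.2, the number of possible sequences $(\operatorname{len}M_i)$ and the factors $w(c)$ are bounded independently of $q$. Taking $\mathbf d=(a)$ and $t_i=\operatorname{len}M_i$, and applying (5), proves part 3.

For general $\mathbf d$, refine both $B_\bullet$ and $M_\bullet$ to composition series. If $c(B)$ is the number of composition series of $B$, we obtain
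$$w(\mathbf d,b)\le\text{const}\cdot\sum_{\operatorname{len}B=d}\frac{c(B)^2}{|\operatorname{Aut}B|}.$$
The sum counts commuting nilpotent pairs on $\mathbb F_q^d$ together with two invariant complete flags, divided by $|GL_d(\mathbb F_q)|$.

The orbits of pairs of complete flags are indexed by permutations $\sigma\in\mathfrak S_d$. The nilpotent matrices preserving both flags form an algebra $J_\sigma$ as in Lemma 3.3, for the intersection of two linear orders. The stabilizer of the two flags has order $(q-1)^d|J_\sigma|$. The algebra $J_\sigma$ contains $|J_\sigma|\operatorname{cl}(1+J_\sigma)$ commuting pairs. The sum therefore equals
$$(q-1)^{-d}\sum_{\sigma\in\mathfrak S_d}\operatorname{cl}(1+J_\sigma).$$

Lemma 3.3 and (5) give $\nu(\mathbf d,b)\le\lfloor d^2/4\rfloor-d$. By reversal, the same bound holds for $\nu(l,\mathbf d)$. Apply (2) to the vector $(l,\mathbf d)$:
$$h(l;\mathbf d)=h(0;l,\mathbf d)\le\nu(l,\mathbf d)+l+d\le l+\lfloor d^2/4\rfloor.$$
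This proves part 1.

For part 2, put $s=|\mathbf d'|$ and $t=|\mathbf d''|$. Forgetting the inclusion across the gap $b$ gives
$$h(l;\mathbf d',b,\mathbf d'')\le h(l;\mathbf d')+h(l+s+b;\mathbf d'')\le2l+s+b+\lfloor s^2/4\rfloor+\lfloor t^2/4\rfloor.$$
By (2), $\nu(\mathbf d',b,\mathbf d'')\le\lfloor s^2/4\rfloor+\lfloor t^2/4\rfloor-t$. Reversal gives the same bound with $-s$ in place of $-t$. ∎

## 4. Proof of Theorem A

The function $f$ is symmetric. It is nondecreasing in each variable away from $(0,0)$, where its value is $0$.

### Part 1

Goddard and Goodwin [GG, Theorems 1.1 and 1.3] proved that $C(1^e)$ is irreducible of dimension $\dim P(1^e)+e$ for $e\le16$. For $e\ge2$, the pairs with a single joint eigenvalue form a proper closed subset isomorphic to $\mathbb A^2\times N(1^e)$. Hence $\nu(1^e)\le e-3$ for $2\le e\le16$. By (1),
$$\text{every bad vector }\mathbf e\text{ has }|\mathbf e|\ge17\text{ and }\nu(\mathbf e)\ge15.\tag{7}$$
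Proposition 2.3 now proves part 1.

### Part 2

If the intervals overlap, or one of them contains no $n_i$, part 1 applies. Otherwise, up to reversal, the gap vector is $\mathbf d=(\mathbf d',b,\mathbf d'')$ with $|\mathbf d'|\le s$ and $|\mathbf d''|\le t$. Every $\mathbf e\le\mathbf d$ has the same form. Since
$$f(3,9)=13,\qquad f(5,8)=f(6,7)=14,$$
Theorem 3.1(2) gives $\nu(\mathbf e)\le14$. By (7), $\mathbf e$ is not bad, and Proposition 2.3 applies.

### Part 3

**Lemma 4.1.** *If $(a,b)$ is bad, then $\min(a,b)\ge30$.*

*Proof.* By reversal, assume $a\le b$. For $b\ge 1$, Theorem 3.1(2) and (1) give $\nu(1,b)\le-1$ and $\nu(0,b)\le\nu(1,b-1)\le-1$. Thus $a\ge2$.

Put $z=a+b-2$, so that $2a-2\le z\le\nu(a,b)$. Choose $(t_i)$ as in Theorem 3.1(3). Applying Theorem 3.1(2) at each block $t_i-t_{i+1}$ gives
$$f(a-t_i,t_{i+1})\ge z\qquad(i\ge0).\tag{8}$$
The condition $\sum_{i\ge1}t_i\le b$ reads
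$$z\ge a-2+t_1+t_2+\cdots.\tag{9}$$
Refining to $1^a$ and splitting at a middle block gives
$$z\le\nu(1^a)\le f\big(\lfloor\tfrac{a-1}2\rfloor,\lceil\tfrac{a-1}2\rceil\big)\le\frac{(a-1)(a-5)}8.\tag{10}$$
Since $z\ge2(a-1)$, this forces $a\ge21$.

To exclude $21\le a\le29$, suppose we know that $a_-\le a\le a_+$ and $z\ge z_0$. Let $u_1$ be the least $t$ with $f(0,t)\ge z_0$. Let $u_{i+1}$ be the least $t$ with $f(a_+-u_i,t)\ge z_0$. By (8) and monotonicity, $t_i\ge u_i$. Then (9) gives the new bound $z\ge a_--2+\sum u_i$.

In each row below, $z_0$ is either $2a_--2$ or a bound established in earlier rows.

| $a$ | $z_0$ | $u_1,u_2,\dots$ | new lower bound for $z$ | upper bound from (10) |
|---|---|---|---|---|
| 21–23 | 40 | 15, 12, 10 | **56** | 49 |
| 24–25 | 46 | 16, 13, 10 | **61** | 60 |
| 26 | 50 | 17, 14, 11 | **66** | 65 |
| 27 | 52 | 17, 13, 9 | 64 | 71 |
| 28 | 54 | 17, 12, 5 | 60 | 77 |
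| 28 | 60 | 18, 14, 10 | 68 | 77 |
| 29 | 56 | 18, 13, 6 | 64 | 84 |
| 27–29 | 64 | 19, 15, 11, 2 | 72 | 84 |
| 27–29 | 72 | 20, 17, 15, 13 | **90** | 84 |

The bold entries give contradictions for all $21\le a\le29$. ∎

Now let $(l;a,b)$ be a large type. Then $(a,b)$ is bad, so $a,b\ge30$. Forgetting both inclusions and using Briançon's theorem gives
$$2(l+a+b)-2\le h(l;a,b)\le\max(l-1,0)+(l+a-1)+(l+a+b-1).$$
Thus $l\ge b+1\ge31$. No large type $(l;a,b)$ has an entry at most $29$, and Proposition 2.3 proves part 3. ∎

## 5. Proofs of Theorems B and E

Following [RT] and [RS], we use Iarrobino's method of counting dimensions, with ideals separated by powers of $\mathfrak m$. By Proposition 2.3, each part of Theorem B follows from one large type. Padding that type with zeros also gives reducible examples for all longer chains of the same shape, as needed for the sharp thresholds.

Let $R_j$ be the space of forms of degree $j$, of dimension $j+1$. Every subspace $W\subset R_j$ gives an ideal $W+\mathfrak m^{j+1}$. The ideals $\mathfrak m^3,\dots,\mathfrak m^7$ have colengths $6,10,15,21,28$.

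### Proof of B(1)

Choose complete flags in $R_3,R_4,R_5$, and a flag of subspaces of codimensions $1,2,3$ in $R_6$. These give chains of ideals of colengths $7,8,\dots,24$. The family has dimension
$$6+10+15+(6+5+4)=46=2\cdot24-2.$$
So $(7;1^{17})$ is large. ∎

### Proof of B(2)

Index ideals by their colengths, and put $I_{15}=\mathfrak m^5$. Choose the other ideals from the following flags.

| ideals | flag | parameters |
|---|---|---|
| $I_{12},I_{13},I_{14}$ | dimensions $3,2,1$ in $R_4$ | 9 |
| $I_{16},\dots,I_{19}$ | dimensions $5,4,3,2$ in $R_5$ | 14 |
| $I_{23},\dots,I_{27}$ | dimensions $5,4,3,2,1$ in $R_6$ | 20 |
| $I_{28},I_{29},I_{30}$ | codimensions $1,2,3$ in $I_{27}/\mathfrak mI_{27}$ | 15 |

For the last row, $I_{27}=(F)+\mathfrak m^7$ for a sextic form $F$, so $\dim I_{27}/\mathfrak mI_{27}=1+8-2=7$. The total is $58=2\cdot30-2$. So $(12;1^7,4,1^7)$ is large. ∎

### Proof of B(3)

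We use the classical dimension formula for Hilbert–Samuel strata, due to Iarrobino [Ia] and Briançon [Br].

Let $T=(T_0,T_1,\dots)$ be an eventually zero sequence of integers with $T_j=j+1$ for $j<c$ and $c\ge T_c\ge T_{c+1}\ge\cdots$. Put $|T|=\sum T_j$, and define the jumps $e_j=T_{j-1}-T_j$ for $j\ge c$. The $\mathfrak m$-primary ideals $I$ such that $\operatorname{gr}_{\mathfrak m}(R/I)$ has Hilbert function $T$ form a nonempty locally closed set $Z_T$, and
$$\dim Z_T=|T|-\sum_{j\ge c}\frac{e_j(e_j+1)}2.\tag{11}$$
Every $I\in Z_T$ lies in $\mathfrak m^c$, and it contains $\mathfrak m^j$ whenever $T_j=0$.

Take the following three Hilbert functions.

| $T$ | colength | jumps | $\dim Z_T$ |
|---|---|---|---|
| $(1,2,\dots,27,26,24,22,18,15,11,6)$ | 500 | $1,2,2,4,3,4,5,6$ | $500-69=431$ |
| $(1,2,\dots,34,27,18,10)$ | 650 | $7,9,8,10$ | $650-164=486$ |
| $(1,2,\dots,37,28,20,14,9,5,1)$ | 780 | $9,8,6,5,4,4,1$ | $780-138=642$ |

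Any ideals $I,I',I''$ in these three strata satisfy
$$I\supset\mathfrak m^{34}\supset I'\supset\mathfrak m^{37}\supset I''.$$
They can therefore be chosen independently, and
$$h(500;150,130)\ge431+486+642=1559>2\cdot780-2.$$
So $(500;150,130)$ is large. ∎

Boos and Bulois [BB] showed that $C(200,400)$ is reducible. Combined with Theorem C, their result gives a second source of reducible three-step schemes, with much larger $n_1$.

### Proof of Theorem E

Suppose a chain has lengths $l_1\le\dots\le l_k$ at a point of its support. By Briançon's theorem, that point contributes at most
$$l_1+\dots+l_{k-2}+2(l_k-1)+2$$
to (4). Summing over the support proves the upper bound.

For the lower bound, let $T(c)$ begin with $1,2,\dots,c$ and then decrease in jumps of $\lceil\sqrt c\rceil$, the last jump possibly being smaller. The ideals in $Z_{T(c)}$ lie between $\mathfrak m^c$ and $\mathfrak m^{c+\lceil\sqrt c\rceil}$. By (11), both $|T(c)|$ and $\dim Z_{T(c)}$ are $c^2/2+O(c^{3/2})$.

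Fix $0<\theta<1$, and put
$$c_i=\lfloor\sqrt{2\theta\lambda n_i}\rfloor\quad(i<k),\qquad c_k=c_{k-1}+\lceil\sqrt{c_{k-1}}\rceil.$$
For large $\lambda$, ideals chosen arbitrarily from the strata $Z_{T(c_i)}$ are nested. Their colengths are $l_i=\theta\lambda n_i+o(\lambda)$ for $i<k$, and $l_k=l_{k-1}+o(\lambda)$. Their type is thus entrywise at most the type of $S^{[\lambda n_1,\dots,\lambda n_k]}$.

Adding $\lambda n_k-l_k$ reduced points gives a family of dimension
$$\sum_{i=1}^k l_i+2(\lambda n_k-l_k)+o(\lambda)=\lambda\big(\theta(n_1+\dots+n_{k-2})+2n_k\big)+o(\lambda).$$
Divide by $\lambda$, let $\lambda\to\infty$, and then let $\theta\to1$. ∎
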